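\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\rad}{rad}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\sd}{\mathbin{\triangle}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\title[Signed distances, lipid bilayers, and the elastica]{Signed Distances, Lipid Bilayers, and the Elastica Functional: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
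Peletier and R\"oger derived the elastica functional as the Gamma-limit of a planar energy for lipid bilayers, in which perimeter competes with a Monge--Kantorovich distance. Their argument rests on the fine structure of the optimal transport rays.

We give a short proof of the full theorem in which no transport problem is solved. Each boundary curve is smoothed by a convolution, and the transport cost is tested with the truncated signed distance to the smoothed curve. This yields the bending energy, with the sharp constant, at every positive thickness. The required facts about systems of touching curves are proved directly, without varifolds.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the behaviour for small $\eps>0$ of the energy
\begin{equation}\label{eq:F}
\F_\eps(u,v):=\begin{cases}\displaystyle \eps\int|\nabla u|+\frac1\eps\, d_1(u,v)&\text{if }(u,v)\in\K_\eps,\\ \infty&\text{otherwise,}\end{cases}
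\end{equation}
where $d_1$ is the Monge--Kantorovich distance and, for a fixed mass $M>0$,
\[
\K_\eps:=\Big\{(u,v)\in BV(\R^2;\{0,\eps^{-1}\})\times L^1(\R^2;\{0,\eps^{-1}\}):\int u=\int v=M,\ uv=0\text{ a.e.}\Big\}.
\]

\subsection{Lipid bilayers and the singular limit $\eps\to0$}
Peletier and R\"oger \cite{PR} proposed \eqref{eq:F} as a model of a membrane, with $u$ and $v$ the densities of lipid tails and heads. They proved that a bound on
\begin{equation}\label{eq:G}
\G_\eps:=\frac{\F_\eps-2M}{\eps^2}
\end{equation}
forces $u$ to concentrate on finitely many closed curves of total length $M/2$, and that $\G_\eps$ Gamma-converges to the bending energy $\frac12\int\kappa^2$ of these curves. We restate their result as Theorem~\ref{the:main}. Our contribution is a simpler proof.

\subsection{Earlier work}
The lower bound in \cite{PR} starts from a monotone optimal map and its transport rays, as constructed in \cite{CFM}. The ray direction is shown to be approximately differentiable, a change of variables along the rays is justified, and the transport is split into one-dimensional problems. The resulting estimate degenerates on short rays, so the boundary curves have to be repaired there. Two further steps, the halving of an even multiplicity and the separation of touching curves, are deduced from the theory of Bellettini and Mugnai \cite{BM04,BM07}. Rays are also the basis of the three-dimensional estimate in \cite{LPR} and of the related models in \cite{PV,FR}. We know of no other proof of the theorem.

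Explicit test functions in the dual transport problem were used for energies of this type by Candau-Tilh and Goldman \cite{CG}. They obtain an interpolation inequality with an unspecified constant, and the minimality of balls when perimeter dominates. Here we need a test function that is sharp to second order in $\eps$ for an arbitrary configuration.

\subsection{Strategy of the proof and outline of the paper}
We use only the trivial half of Kantorovich duality. It bounds $\G_\eps$ from below in terms of the $L^1$-distance from $2\eps^2u$ to the $1$-Lipschitz functions. This distance is subadditive under symmetric differences, so one boundary curve can be treated at a time. For one curve, an area estimate for tubes and an integration by parts give the bending energy (Proposition~\ref{prop:key}).

Sections~\ref{sec:def} and~\ref{sec:main} contain the definitions and the theorem, and Section~\ref{sec:dual} the dual formulation. After an informal overview in Section~\ref{sec:overview}, we prove two lemmas on curves in Section~\ref{sec:curves}. The two halves of the theorem are proved in Sections~\ref{sec:liminf} and~\ref{sec:limsup}. No result of \cite{PR} or \cite{BM04,BM07} is used. Ideas taken from these and other sources are credited where they appear.

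\medskip
\begin{center}\small
\textbf{Summary of notation}\\[1mm]
\begin{tabular}{lll}
$|A|$, $P(A)$, $A\sd B$ & area, perimeter, symmetric difference&\\
$\mu_\Gamma$, $|\Gamma|$, $\theta(\Gamma,\cdot)$, $\W(\Gamma)$ & measure, length, multiplicity, bending energy & Def.~\ref{def:sys}\\
$\rad(c)$ & circumradius of a closed curve & \eqref{eq:rad}\\
$D_\eps(A)$ & distance from $2\eps\chi_A$ to $\Lip_1$ & \eqref{eq:D}\\
$e_\eps(\gamma)$ & contribution of one boundary curve & \eqref{eq:e}
\end{tabular}
\end{center}

\section{Transport distance, systems of curves, and bending energy}\label{sec:def}

For nonnegative $u,v\in L^1(\R^2)$ of equal mass, $d_1(u,v)$ is the infimum of $\int|x-y|\,d\pi(x,y)$ over all measures $\pi$ with marginals $u\LL^2$ and $v\LL^2$. Let $\Lip_1$ be the set of $1$-Lipschitz functions on $\R^2$. Integrating $\psi(x)-\psi(y)\le|x-y|$ against $\pi$ gives
\begin{equation}\label{eq:dual}
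\int\psi\,(u-v)\le d_1(u,v)\qquad\text{for all bounded }\psi\in\Lip_1 .
\end{equation}

\begin{definition}\label{def:sys}
A \emph{system of curves} is a finite family $\Gamma=\{\gamma_i\}$, repetitions allowed, of closed curves $\gamma_i\in W^{2,2}(\R/L_i\Z;\R^2)$ with $|\gamma_i'|=1$. Its measure, length and bending energy are given by
\[
\int\eta\,d\mu_\Gamma:=\sum_i\int_0^{L_i}\eta(\gamma_i)\,ds,\qquad|\Gamma|:=\sum_iL_i,\qquad\W(\Gamma):=\frac12\sum_i\int_0^{L_i}|\gamma_i''|^2\,ds .
\]
We write $\spt\Gamma$ for the union of the curves. The \emph{multiplicity} $\theta(\Gamma,x)$ is the number of pairs $(i,s)$, $s\in\R/L_i\Z$, with $\gamma_i(s)=x$. The system has \emph{no transversal crossings} if $\gamma_i'(s)$ and $\gamma_j'(t)$ are parallel whenever $\gamma_i(s)=\gamma_j(t)$. It is \emph{embedded} if its curves are smooth, simple and pairwise disjoint.
\end{definition}

Regular curves given in another parametrization are understood to be reparametrized by arclength. A curve traversed $k$ times may be replaced by $k$ copies without changing any of these quantities. For a continuous periodic map $c:\R\to\R^2$ we put
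\begin{equation}\label{eq:rad}
\rad(c):=\min_{x\in\R^2}\max_s|x-c(s)|,
\end{equation}
and $\dist(x,c)$ denotes the distance from $x$ to the image of $c$.

Besides the area formula and elementary topology (the Jordan curve theorem, winding numbers and degree, the classification of compact curves), we use one standard fact \cite[Theorem~3.42]{AFP}. If $U\subset B_R(0)$ has finite perimeter, there are open sets $\Omega\subset B_{R+1}(0)$ with smooth boundary for which $|\Omega\sd U|$ and $|P(\Omega)-P(U)|$ are arbitrarily small. They are obtained as regular superlevel sets of mollifications of $\chi_U$.

\section{Main result}\label{sec:main}

Throughout, families indexed by $\eps$ are considered for small $\eps>0$.

\begin{theorem}[{\cite[Theorem~4.1]{PR}}]\label{the:main}
\leavevmode
\begin{enumerate}
\item Let $(u_\eps,v_\eps)\in L^1(\R^2)\times L^1(\R^2)$. Assume that $\spt u_\eps\subset B_R(0)$ for some fixed $R$, that $u_\eps\LL^2\to\mu$ as Radon measures, and that $\liminf_{\eps\to0}\G_\eps(u_\eps,v_\eps)<\infty$. Then there is a system of curves $\Gamma$, with bounded support and no transversal crossings, such that
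\[
\mu=2\mu_\Gamma,\qquad2|\Gamma|=M,\qquad\W(\Gamma)\le\liminf_{\eps\to0}\G_\eps(u_\eps,v_\eps).
\]
\item Let $\Gamma$ be a system of curves with no transversal crossings and $2|\Gamma|=M$. Then there are $(u_\eps,v_\eps)\in\K_\eps$, with $\spt u_\eps$ in a fixed ball, such that $u_\eps\LL^2\to2\mu_\Gamma$ as Radon measures and
\[
\limsup_{\eps\to0}\G_\eps(u_\eps,v_\eps)\le\W(\Gamma).
\]
\end{enumerate}
\end{theorem}

\section{The dual transport problem}\label{sec:dual}

For a bounded measurable set $A\subset\R^2$ define
\begin{equation}\label{eq:D}
D_\eps(A):=\inf_{\psi\in\Lip_1}\|2\eps\chi_A-\psi\|_{L^1(\R^2)} .
\end{equation}

\begin{lemma}\label{lem:D}
Let $A,B$ be bounded measurable sets.
\begin{enumerate}
\item[(a)] $D_\eps(A)\le D_\delta(A)+2(\eps-\delta)|A|$ for $0\le\delta\le\eps$. In particular $D_\eps(A)\le2\eps|A|$.
\item[(b)] $D_\eps(A\sd B)\le D_\eps(A)+D_\eps(B)$.
\item[(c)] If $(u,v)\in\K_\eps$ and $U:=\{u=1/\eps\}$ is bounded, then
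\[
\eps^4\G_\eps(u,v)\ge\eps^2P(U)-D_\eps(U).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the triangle inequality.

For (b) we use the familiar max--min form of `exclusive or',
\[
T(a,b):=\max\big\{\min\{a,2\eps-b\},\ \min\{2\eps-a,b\}\big\}.
\]
It satisfies $T(2\eps\chi_A,2\eps\chi_B)=2\eps\chi_{A\sd B}$ and $|T(a,b)-T(a',b')|\le\max\{|a-a'|,|b-b'|\}$. Hence for $\psi_1,\psi_2\in\Lip_1$ we have $T(\psi_1,\psi_2)\in\Lip_1$ and
\[
|2\eps\chi_{A\sd B}-T(\psi_1,\psi_2)|\le|2\eps\chi_A-\psi_1|+|2\eps\chi_B-\psi_2| .
\]

For (c) let $V:=\{v=1/\eps\}$, and let $\psi\in\Lip_1$ be integrable, hence bounded. Since $U$ and $V$ are disjoint and $|U|=\eps M$, \eqref{eq:dual} gives
\[
\eps\,d_1(u,v)\ge\int_U\psi-\int_V\psi\ge2\eps^2M-\|2\eps\chi_U-\psi\|_{L^1}.
\]
Now use $\eps^4\G_\eps(u,v)=\eps^2P(U)+\eps\,d_1(u,v)-2\eps^2M$.
\end{proof}

\section{Overview of the proof of Theorem~\ref{the:main}}\label{sec:overview}

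This section is for orientation only.

\subsection{The lower bound}
Let $\gamma$ be a boundary curve of $U$. The obvious competitor in \eqref{eq:D} is a ramp of slope one and width $2\eps$ centred on $\gamma$. It costs $\eps^2$ per unit length, which cancels the perimeter in Lemma~\ref{lem:D}(c) and gives only $\G_\eps\ge0$.

We can do better by centring the ramp on a shorter curve. Moving $\gamma$ by a distance $w$ towards its centre of curvature saves $\eps^2\kappa w$ per unit length, while the misplaced ramp costs an extra $w^2$. The best choice is $w=\eps^2\kappa/2$, with net gain $\eps^4\kappa^2/4$. A bilayer has two boundaries, so this accounts for the whole of $\frac12\int\kappa^2$.

We have no a priori control of $\kappa$, so we make the displacement implicitly, by solving $c-\frac{\eps^2}2c''=\gamma$. The gain then controls $\int|c''|^2$, which also provides compactness.

\subsection{The upper bound}
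For an embedded system we use the tubular configuration of \cite{PR}. A general system is first made embedded by sorting its branches locally and pushing them apart. The same operation, applied to pairs of branches, halves the multiplicity at the end of the proof of the lower bound.

\section{Compactness and separation of curves}\label{sec:curves}

\begin{lemma}[Compactness]\label{lem:cpt}
Let $\Gamma_n=\{\gamma_{n,i}\}_i$ be embedded systems in a fixed ball, with $\sup_n|\Gamma_n|<\infty$ and with lengths $L_{n,i}$ bounded away from zero. Let $c_{n,i}$ be smooth $L_{n,i}$-periodic maps such that
\[
\max_i\|\gamma_{n,i}-c_{n,i}\|_{W^{1,2}(0,L_{n,i})}\to0,\qquad E:=\liminf_{n\to\infty}\frac12\sum_i\int_0^{L_{n,i}}|c_{n,i}''|^2\,ds<\infty .
\]
Then, along a subsequence, the number of curves is constant and the maps $\gamma_{n,i}(L_{n,i}\,\cdot)$ converge in $W^{1,2}(\R/\Z)$ to parametrizations of the curves of a system $\Gamma$. This system has no transversal crossings, $\mu_{\Gamma_n}\to\mu_\Gamma$, and $\W(\Gamma)\le E$.
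\end{lemma}

\begin{proof}
The number of curves is bounded. Pass to a subsequence along which it is constant, the lower limit is a limit, $L_{n,i}\to L_i>0$, and $c_{n,i}(L_{n,i}\,\cdot)$ converges weakly in $W^{2,2}(\R/\Z)$ to some $g_i$. Then $\gamma_{n,i}(L_{n,i}\,\cdot)\to g_i$ strongly in $W^{1,2}$, hence uniformly. Thus $|g_i'|=L_i$, the $g_i$ parametrize a system $\Gamma$, and $\mu_{\Gamma_n}\to\mu_\Gamma$. Weak lower semicontinuity gives $\W(\Gamma)=\frac12\sum_iL_i^{-3}\int_0^1|g_i''|^2\le E$.

At a transversal crossing, the map $(s,t)\mapsto g_i(s)-g_j(t)$ would have a nondegenerate zero $(s_0,t_0)$, with $(i,s_0)\ne(j,t_0)$. Its local degree is $\pm1$, so the zero would persist under uniformly small perturbations. This is impossible because $\Gamma_n$ is embedded.
\end{proof}

The next lemma replaces the results that \cite{PR} takes from \cite{BM04,BM07}. Its content is essentially due to Bellettini and Mugnai, and describing a system by graphs in rectangles is a device from \cite{BDP,BM04}.

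\begin{lemma}[Separation]\label{lem:sep}
Let $q\in\{1,2\}$, and let $\Gamma$ be a system with no transversal crossings whose multiplicity is everywhere divisible by $q$. Then there are embedded systems $\Gamma^j$, contained in a fixed ball, with $q\mu_{\Gamma^j}\to\mu_\Gamma$ and $q\W(\Gamma^j)\to\W(\Gamma)$.
\end{lemma}

\begin{proof}
\emph{Step 1: Boxes.} Call an open rectangle $Q=I\times J$, in some orthonormal coordinates, a \emph{box} for $\Gamma$ if $\Gamma$ avoids $\bar I\times\partial J$ and has no vertical tangent in $\bar Q$. This property depends only on the support and the tangent lines, and it persists under $C^1$-small perturbations of the curves. A curve that meets $\bar Q$ must cross it from one vertical side to the other. So the part of $\Gamma$ in $\bar Q$ consists of finitely many graphs of $W^{2,2}$-functions $f_1,\dots,f_m:\bar I\to J$.

Let $x\in\spt\Gamma$. The $\theta(\Gamma,x)$ branches through $x$ have a common tangent, which we take to be horizontal, and the rest of $\Gamma$ has positive distance from $x$. Therefore
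\begin{equation}\label{eq:box}
\text{every small square centred at $x$ is a box containing exactly $\theta(\Gamma,x)$ graphs.}
\end{equation}

\emph{Step 2: Sorting in a box.} Let $h:=f_k-f_l$. As there are no transversal crossings, $h'=0$ on $\{h=0\}$. In particular $h'$ vanishes at those endpoints of components of $\{h>0\}$ that lie in $I$. Hence $h_+\in W^{2,2}(I)$, with $(h_+)'=h'\chi_{\{h>0\}}$ and $(h_+)''=h''\chi_{\{h>0\}}$. Replacing $f_k,f_l$ by their minimum $f_k-h_+$ and their maximum $f_l+h_+$ therefore only permutes the pairs $(f,f')$ at each point, and the triples $(f,f',f'')$ at almost each point. Finitely many such replacements give $f_1\le\dots\le f_m$.

On each vertical side of $Q$ the sorted graphs have the same endpoints and slopes as the original ones, up to a permutation. We can thus reattach them to the arcs of $\Gamma$ outside $Q$. The result is a system $\Gamma_0$ of closed $W^{2,2}$-curves with the same measure, multiplicity, tangent lines and energy as $\Gamma$.

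\emph{Step 3: Separating in a box.} By the divisibility assumption, the sorted functions form consecutive groups of $q$ identical ones. Write $I=(a,b)$ and $\zeta(y):=(y-a)^2(b-y)^2$. For small $t>0$, let $\Gamma_t$ arise from $\Gamma_0$ by replacing
\[
f_k\quad\text{with}\quad f_k+t\,\lceil k/q\rceil\,\zeta\qquad(k=1,\dots,m).
\]
Different groups are now disjoint in $Q$, while positions and tangents outside $Q$ are unchanged. So $\Gamma_t$ has no transversal crossings, and its multiplicity is $0$ or $q$ in $Q$ and equals that of $\Gamma$ outside $Q$. Moreover, suitably parametrized, $\Gamma_t\to\Gamma_0$ in $W^{2,2}$ as $t\to0$.

\emph{Step 4: Conclusion.} Cover $\spt\Gamma$ by finitely many boxes and apply Steps 2 and 3 in each of them in turn. Each time we take $t$ so small that the remaining rectangles are still boxes, and that measure and energy change as little as we please. Each step removes all points of multiplicity greater than $q$ from its box and creates none elsewhere. The final system $\Gamma'$ lies in the union of the boxes and has multiplicity exactly $q$ on its support.

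In a square as in \eqref{eq:box}, the $q$ graphs of $\Gamma'$ must then coincide. Hence $\spt\Gamma'$ is a compact one-dimensional submanifold that is locally a $W^{2,2}$-graph. It is therefore the support of a system $\Gamma''$ of disjoint simple curves, and $\mu_{\Gamma'}=q\mu_{\Gamma''}$, $\W(\Gamma')=q\W(\Gamma'')$. Finally we mollify the curves of $\Gamma''$. The mollifications converge in $W^{2,2}$, hence in $C^1$, and so they are eventually embedded.
\end{proof}

\section{Proof of the lim-inf estimate}\label{sec:liminf}

\subsection{The estimate for one curve}
We begin with a weighted version of the classical bound on the area of a tube \cite{Hot}. The crossing argument that proves it is the one behind Poincar\'e's formula in integral geometry \cite{San}; see also \cite{JS}.

\begin{lemma}\label{lem:tube}
Let $c\in C^1(\R/L\Z;\R^2)$, let $0<\rho\le\rad(c)$, and let $r:\R^2\to[0,\rho]$ be continuous. Put $\bar r(y):=\max_{|x-y|\le\rho}r(x)$. Then
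\[
\int_{\R^2}\big(r(x)-\dist(x,c)\big)_+\,dx\le\int_0^L\bar r(c(s))^2\,|c'(s)|\,ds .
\]
\end{lemma}

\begin{proof}
Fix $x$ outside the image of $c$, which is a null set. The periodic Lipschitz function $s\mapsto(r(x)-|x-c(s)|)_+$ vanishes somewhere, because $r(x)\le\rad(c)$. Its variation over a period is therefore at least twice its maximum:
\[
2\big(r(x)-\dist(x,c)\big)_+\le\int_0^L\chi_{\{|x-c(s)|<\bar r(c(s))\}}\,\frac{|c'(s)\cdot(x-c(s))|}{|x-c(s)|}\,ds .
\]
Integrate over $x$ and use $\int_{|z|<t}|\xi\cdot z|/|z|\,dz=2t^2|\xi|$.
\end{proof}

In the rest of this subsection $\gamma$ is a smooth simple closed curve of length $L$, parametrized by arclength, and $\Omega$ is the region that it encloses. The next lemma trades length against a distance-weighted area, in the manner of the implicit schemes for curvature flow \cite{ATW,LS}. The curve $c$ is allowed to intersect itself.

\begin{lemma}\label{lem:compare}
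Let $c\in C^1(\R/L\Z;\R^2)$ with $|c'|\le1$, and let $0<\delta\le\rad(c)$. Then
\[
D_\delta(\Omega)\le\delta^2\int_0^L|c'|\,ds+\int_0^L|\gamma-c|^2\,ds .
\]
\end{lemma}

\begin{proof}
Let $d:=\dist(\cdot,c)$, and let $A$ be the set of points around which $c$ has odd winding number. Put
\[
\psi:=\delta+(2\chi_A-1)\min\{d,\delta\}.
\]
A segment joining a point of $A$ to a point outside $A$ meets $c$, so $\psi\in\Lip_1$. Distinguishing whether or not $\chi_A=\chi_\Omega$, we find
\[
|2\delta\chi_\Omega-\psi|=(\delta-d)_++2\min\{d,\delta\}\,\chi_{A\sd\Omega}.
\]
By Lemma~\ref{lem:tube} the first term has integral at most $\delta^2\int|c'|$.

For the second term let $w:=\gamma-c$ and $H(s,t):=c(s)+tw(s)$, $0\le t\le1$. Outside the image of $H$ the winding numbers of $c$ and $\gamma$ agree, so this image contains $A\sd\Omega$. We have $d(H(s,t))\le t|w(s)|$. Also $|\det DH|\le|w|$, since $\partial_sH$ is a convex combination of $c'$ and $\gamma'$. The area formula gives
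\[
2\int_{A\sd\Omega}d\,dx\le2\int_0^L\!\int_0^1t\,|w(s)|^2\,dt\,ds=\int_0^L|w|^2\,ds .\qedhere
\]
\end{proof}

We now choose $c$. With $a:=\eps/\sqrt2$ let
\begin{equation}\label{eq:c}
c(s):=\int_\R\frac{e^{-|t|/a}}{2a}\,\gamma(s-t)\,dt .
\end{equation}
The kernel is a probability density with first absolute moment $a$, and it is the fundamental solution of $1-a^2\partial_s^2$. Hence $c$ is smooth and $L$-periodic, and
\begin{equation}\label{eq:cprop}
|c'|\le1,\qquad|\gamma-c|\le a<\tfrac34\eps,\qquad\gamma-c=-a^2c''.
\end{equation}
We call $\gamma$ \emph{large} if $\rad(\gamma)\ge\frac74\eps$ and \emph{small} otherwise, and we set
\begin{equation}\label{eq:e}
e_\eps(\gamma):=\frac{\eps^2L-D_\eps(\Omega)}{\eps^4}.
\end{equation}

\begin{proposition}\label{prop:key}
If $\gamma$ is large and $c$ is given by \eqref{eq:c}, then
\begin{equation}\label{eq:large}
e_\eps(\gamma)\ \ge\ \frac14\int_0^L|c''|^2\,ds+\frac1{2\eps^2}\int_0^L|\gamma'-c'|^2\,ds\ \ge\ \frac1L .
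\end{equation}
If $\gamma$ is small, then
\begin{equation}\label{eq:small}
e_\eps(\gamma)\ge\frac{L}{64\eps^2}\qquad\text{and}\qquad|\Omega|\le\eps L .
\end{equation}
\end{proposition}

\begin{proof}
Let $\gamma$ be large and put $w:=\gamma-c=-a^2c''$. By \eqref{eq:cprop} we have $\rad(c)\ge\eps$, so Lemma~\ref{lem:compare} applies with $\delta=\eps$. We have
\[
1-|c'|\ge\tfrac12\big(|\gamma'|^2-|c'|^2\big)=\tfrac12|w'|^2+c'\cdot w',\qquad\int c'\cdot w'=-\int c''\cdot w=a^2\int|c''|^2 .
\]
Therefore
\[
\eps^4e_\eps(\gamma)\ge\eps^2\int(1-|c'|)-\int|w|^2\ge\frac{\eps^2}2\int|w'|^2+(\eps^2a^2-a^4)\int|c''|^2 .
\]
Since $\eps^2a^2-a^4=\eps^4/4$, this is the first inequality in \eqref{eq:large}.

Denote the middle expression in \eqref{eq:large} by $E$. Wirtinger's inequality for $c'$ and the bound $\frac74\eps\le\rad(\gamma)\le L/2$ give
\[
L=\int|\gamma'|^2\le2\int|c'|^2+2\int|w'|^2\le\Big(\frac{2L^2}{\pi^2}+4\eps^2\Big)E\le L^2E,
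\]
which is the second inequality.

Now let $\rho:=\rad(\gamma)<\frac74\eps$. The divergence theorem, applied to the position vector from the circumcentre, gives $2|\Omega|\le\rho L$, and so $|\Omega|\le\eps L$. We use Lemma~\ref{lem:D}(a) with $\delta=\rho/2$, and then Lemma~\ref{lem:compare} with $\gamma$ itself in the role of $c$:
\[
D_\eps(\Omega)\le\frac{\rho^2}4L+\Big(\eps-\frac\rho2\Big)\rho L=\eps^2L-\Big(\eps-\frac\rho2\Big)^2L\le\eps^2L-\frac{\eps^2}{64}L .\qedhere
\]
\end{proof}

\subsection{Convergence of the boundary curves}
Assume the hypotheses of Theorem~\ref{the:main}(1). We pass to a sequence $\eps\to0$ along which $\G_\eps(u_\eps,v_\eps)$ tends to its lower limit $\ell$ and $\G_\eps(u_\eps,v_\eps)+3\eps\le\Lambda$ for some $\Lambda\in(0,\infty)$. Then $(u_\eps,v_\eps)\in\K_\eps$, $\mu(\R^2)=M$, and
\begin{equation}\label{eq:Fbound}
P(U_\eps)+\frac1\eps\,d_1(u_\eps,v_\eps)\le2M+\Lambda\eps^2,\qquad\text{where }U_\eps:=\{u_\eps=1/\eps\}.
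\end{equation}

Choose smooth open sets $\Omega_\eps\subset B_{R+1}(0)$ with $|\Omega_\eps\sd U_\eps|\le\eps^4$ and $|P(\Omega_\eps)-P(U_\eps)|\le\eps^3$. The boundary of $\Omega_\eps$ is an embedded system $\{\gamma_{\eps,i}\}_i$. Up to a null set, $\Omega_\eps$ is the symmetric difference of the enclosed regions $\Omega_{\eps,i}$, since both sets are bounded and both characteristic functions jump exactly across these curves. By Lemma~\ref{lem:D}(a) and (b),
\[
D_\eps(U_\eps)\le\sum_iD_\eps(\Omega_{\eps,i})+2\eps^5 ,
\]
and Lemma~\ref{lem:D}(c) yields
\begin{equation}\label{eq:sum}
\sum_ie_\eps(\gamma_{\eps,i})\le\G_\eps(u_\eps,v_\eps)+3\eps\le\Lambda .
\end{equation}
All terms on the left are positive by Proposition~\ref{prop:key}.

Let $\Gamma_\eps$ be the system of the large curves, and let $A_\eps$ be the symmetric difference of the regions that they enclose. We orient these curves so that $A_\eps$ lies to their left. By \eqref{eq:small} and \eqref{eq:sum} the small curves have total length at most $64\Lambda\eps^2$, and their regions have total area at most $64\Lambda\eps^3$. Hence
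\begin{equation}\label{eq:A}
|A_\eps\sd U_\eps|=O(\eps^3),\qquad|A_\eps|\to0,\qquad|\Gamma_\eps|\le P(U_\eps)+\eps^3 .
\end{equation}

By \eqref{eq:large} and \eqref{eq:sum}, each large curve has length at least $1/\Lambda$, and the smoothed curves \eqref{eq:c} satisfy
\[
\frac12\sum_{\text{large}}\int|c_{\eps,i}''|^2\le2\G_\eps(u_\eps,v_\eps)+6\eps,\qquad\sum_{\text{large}}\int|\gamma_{\eps,i}'-c_{\eps,i}'|^2\le2\Lambda\eps^2 .
\]
Also $|\gamma_{\eps,i}-c_{\eps,i}|\le\eps$, and $|\Gamma_\eps|$ is bounded by \eqref{eq:Fbound} and \eqref{eq:A}. So Lemma~\ref{lem:cpt} applies. Along a subsequence, $\Gamma_\eps$ converges to a system $\hat\Gamma$ with no transversal crossings (at this stage possibly empty), and
\begin{equation}\label{eq:hat}
\mu_{\Gamma_\eps}\to\mu_{\hat\Gamma},\qquad\W(\hat\Gamma)\le2\ell .
\end{equation}

\subsection{Identification of the limit}
To compare the limit of the boundaries with the limit of the mass, we let the height of the test function vary in space.

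\begin{lemma}\label{lem:mu}
We have $\mu=\mu_{\hat\Gamma}$.
\end{lemma}

\begin{proof}
Let $\eta\in C^1_c(\R^2)$ with $|\eta|\le\frac12$, and put $\lambda:=1+\eta$. Let $d$ be the distance to $\spt\Gamma_\eps$, with $d=\infty$ if $\Gamma_\eps$ is empty, and define
\[
\phi:=(2\chi_{A_\eps}-1)\min\{d,\eps\lambda\}.
\]
For small $\eps$ we have $\phi\in\Lip_1$. The functions $\phi\,(u_\eps-v_\eps)$ and $|\phi|(u_\eps+v_\eps)$ agree outside $A_\eps\sd U_\eps$, and they differ by at most $3$ on that set. Since $|\phi|=\eps\lambda-(\eps\lambda-d)_+$ and $u_\eps+v_\eps\le1/\eps$, we obtain from \eqref{eq:dual} and \eqref{eq:A} that
\[
\frac1\eps\,d_1(u_\eps,v_\eps)\ge\int\lambda\,(u_\eps+v_\eps)-\frac1{\eps^2}\int(\eps\lambda-d)_+-O(\eps^2).
\]
The first integral tends to $2\int\lambda\,d\mu$, by \eqref{eq:dual} and because $d_1(u_\eps,v_\eps)\to0$. For the second we apply Lemma~\ref{lem:tube} to each large curve, with $r=\eps\lambda$ and $\rho=\frac32\eps$, and sum:
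\[
\frac1{\eps^2}\int(\eps\lambda-d)_+\le\int\big(\lambda+\tfrac32\eps\|\nabla\eta\|_\infty\big)^2\,d\mu_{\Gamma_\eps}\longrightarrow\int\lambda^2\,d\mu_{\hat\Gamma}.
\]
Inserting these estimates and \eqref{eq:A} into \eqref{eq:Fbound} gives
\[
\int(1-\lambda^2)\,d\mu_{\hat\Gamma}+2\int\lambda\,d\mu\le2M .
\]
As $\mu(\R^2)=M$, this reads
\[
2\int\eta\,d(\mu-\mu_{\hat\Gamma})\le\int\eta^2\,d\mu_{\hat\Gamma}.
\]
Replace $\eta$ by $\pm t\eta$, divide by $t$, and let $t\downarrow0$.
\end{proof}

As in \cite{PR}, the parity of the multiplicity comes from the divergence theorem.

\begin{lemma}\label{lem:even}
The multiplicity of $\hat\Gamma$ is everywhere even.
\end{lemma}

\begin{proof}
Let $x\in\spt\hat\Gamma$, and let $Q=I\times J$ be a square as in \eqref{eq:box}, with coordinates $(y_1,y_2)$. Take $\eta(y)=\alpha(y_1)\beta(y_2)$, where $\alpha\in C^1_c(I)$ has integral one and $\beta\in C_c^1(J)$ equals one on the ranges of all the graphs. By Green's formula,
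\[
\Big|\int_{\Gamma_\eps}\eta\,dy_1\Big|=\Big|\int_{A_\eps}\partial_2\eta\Big|\longrightarrow0 .
\]
The curves converge in $W^{1,2}$, so $\int_{\hat\Gamma}\eta\,dy_1=0$. Each of the $\theta(\hat\Gamma,x)$ graphs contributes $+1$ or $-1$ to this integral, so their number is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}(1)]
Apply Lemma~\ref{lem:sep} to $\hat\Gamma$ with $q=2$. By Lemma~\ref{lem:mu} this gives embedded systems $\Gamma^j$ in a fixed ball with $2\mu_{\Gamma^j}\to\mu$ and $2\W(\Gamma^j)\to\W(\hat\Gamma)$. In particular $2|\Gamma^j|\to M$. By Wirtinger's inequality a closed curve of length $L$ has $\int|\gamma''|^2\ge4\pi^2/L$, so the lengths of the curves of $\Gamma^j$ are bounded away from zero.

We apply Lemma~\ref{lem:cpt} once more, now with each curve serving as its own $c$. It gives a system $\Gamma$ with bounded support and no transversal crossings such that $2\mu_\Gamma=\mu$. Hence $2|\Gamma|=M$, and by \eqref{eq:hat}
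\[
\W(\Gamma)\le\tfrac12\W(\hat\Gamma)\le\ell .\qedhere
\]
\end{proof}

\section{The lim-sup estimate}\label{sec:limsup}

\subsection{The construction for embedded systems}
The configuration and the mass coordinate below are those of \cite[Section~8]{PR}. We shorten the computation by transporting with a reflection.

\begin{lemma}\label{lem:rec}
Let $\Gamma$ be embedded with $2|\Gamma|=M$, and let $u_\eps:=\eps^{-1}\chi_{\{\dist(\cdot,\spt\Gamma)<\eps\}}$. For small $\eps$ there is $v_\eps$ such that $(u_\eps,v_\eps)\in\K_\eps$ and $\G_\eps(u_\eps,v_\eps)\le\W(\Gamma)+O(\eps^2)$. Moreover
\begin{equation}\label{eq:recconv}
\Big|\int\eta\,u_\eps-2\int\eta\,d\mu_\Gamma\Big|\le2M\eps\qquad\text{for all }\eta\in\Lip_1 .
\end{equation}
\end{lemma}

\begin{proof}
The construction takes place within distance $O(\eps)$ of the curves, so we may treat each curve separately. Let $\gamma$ have length $L$, unit normal $\nu$ and curvature $\kappa$, with $\nu'=-\kappa\gamma'$. In the tubular coordinates $x=\gamma(s)+t\nu(s)$ the area element is
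\[
(1-\kappa t)\,ds\,dt=ds\,dm,\qquad m:=t-\tfrac12\kappa(s)t^2 .
\]
The tube $U=\{|t|<\eps\}$ has area $2\eps L$ and perimeter $\int(1-\eps\kappa)+\int(1+\eps\kappa)=2L$. The mass of $u_\eps$ over each $s$ is $2\,ds$, which gives \eqref{eq:recconv}.

The two boundaries of $U$ are at $m=m_\pm:=\pm\eps-\frac12\kappa\eps^2$. Put $a_\pm:=\eps(1\mp\eps\kappa)$, so that $a_++a_-=m_+-m_-$. Let
\[
V:=\{m_+<m<m_++a_+\}\cup\{m_--a_-<m<m_-\},
\]
and let $v_\eps=1/\eps$ on $V$. For fixed $s$, the two reflections $m_\pm\mp y\mapsto m_\pm\pm y$, $0<y<a_\pm$, define an area-preserving map from $U$ onto $V$, up to null sets. In particular $(u_\eps,v_\eps)\in\K_\eps$.

For fixed $s$ write $t=\tau(m)$. Then $\tau'=(1-\kappa\tau)^{-1}$ and $\tau'''=3\kappa^2(1-\kappa\tau)^{-5}$, and $\tau(m_\pm)=\pm\eps$. By Taylor's formula, uniformly in $s$,
\begin{align*}
\int_0^{a_\pm}\big[\tau(m_\pm+y)-\tau(m_\pm-y)\big]\,dy
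&=a_\pm^2\tau'(m_\pm)+\frac{a_\pm^4}{12}\tau'''(m_\pm)+O(\eps^6)\\
&=\eps^2(1\mp\eps\kappa)+\frac{\eps^4\kappa^2}{4(1\mp\eps\kappa)}+O(\eps^6).
\end{align*}
The sum over both signs is $2\eps^2+\frac12\eps^4\kappa^2+O(\eps^6)$. Its integral over $s$, summed over the curves, is an upper bound for $\eps\,d_1(u_\eps,v_\eps)$. Adding the perimeter, we obtain
\[
\F_\eps(u_\eps,v_\eps)\le4|\Gamma|+\eps^2\W(\Gamma)+O(\eps^4),
\]
and $4|\Gamma|=2M$.
\end{proof}

\subsection{General systems}

\begin{proof}[Proof of Theorem~\ref{the:main}(2)]
Lemma~\ref{lem:sep} with $q=1$ gives embedded systems $\Gamma^j$ in a fixed ball with $\mu_{\Gamma^j}\to\mu_\Gamma$ and $\W(\Gamma^j)\to\W(\Gamma)$. After dilation by the factors $|\Gamma|/|\Gamma^j|\to1$ we also have $2|\Gamma^j|=M$.

Choose $\eps_j$ strictly decreasing to zero such that, for $\eps\le\eps_j$, the pair of Lemma~\ref{lem:rec} for $\Gamma^j$ is defined and has $\G_\eps\le\W(\Gamma^j)+1/j$. Let $(u_\eps,v_\eps)$ be this pair when $\eps_{j+1}<\eps\le\eps_j$. The supports of $u_\eps$ lie in a fixed ball, $u_\eps\LL^2\to2\mu_\Gamma$ by \eqref{eq:recconv}, and $\limsup_{\eps\to0}\G_\eps(u_\eps,v_\eps)\le\W(\Gamma)$.
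\end{proof}

\section{Discussion}

\subsection{Comparison with the estimate along rays}
The lower bound of \cite{PR} has three terms. They control the mass carried by a ray, the tilt of the ray, and the derivative of its direction. The last two correspond to the two terms in \eqref{eq:large}, with the normal of $c$ in place of the ray direction. The difference is that \eqref{eq:large} contains no weight that could vanish, so it gives compactness directly. The information in the first term is recovered in the limit by Lemma~\ref{lem:mu}.

\subsection{Higher dimensions}
Lemma~\ref{lem:D} holds in every dimension. The rest of the argument uses the plane, through the arclength parametrization and through the absence of a curvature correction in Lemma~\ref{lem:tube}. The volume of a tube around a surface does involve the Gaussian curvature, and we make no claim about the three-dimensional lim-inf estimate conjectured in \cite{LPR}.

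\end{document}
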